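\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Bc}{{\bf c}}
\newcommand{\Bn}{{\bf n}}
\newcommand{\Bp}{{\bf p}}
\newcommand{\Bx}{{\bf x}}
\newcommand{\By}{{\bf y}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\qed}{\hfill \ensuremath{\square}}
\newcommand{\pf}{\medskip \noindent {\sl Proof}. ~ }
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Asymptotic Formula for the Electric Field in the Presence of Two Adjacent Perfectly Conducting Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Lim and Yun proved that the potential outside two nearly touching perfectly conducting disks is the sum of an explicit singular term and a remainder whose gradient is bounded independently of the distance between the disks. We give a short, self-contained proof with an explicit constant. Comparing a harmonic function with its reflection in one of the circles reduces the theorem to an estimate of a single number, and that number can be computed exactly. With one more reflection we obtain a constant which is independent of the radii as well.
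\end{abstract}

\noindent {\footnotesize {\bf Mathematics subject classification (MSC2020): 35J25, 35B50, 31A25}}

\section{Introduction}

An electric field applied to a composite can become very strong in the gap between two highly conducting fibers. The same happens to the anti-plane shear stress between two stiff fibers. The basic model consists of two perfectly conducting disks $B_1$ and $B_2$ at a distance $\ep$, and one wants to describe the gradient of the potential $u$ as $\ep \to 0$.

For disks, the generic size $\ep^{-1/2}$ of the gradient was established by Ammari {\it et al} \cite{AKL, AKLLL}. Other shapes were treated by Yun \cite{Y} and Bao-Li-Yin \cite{BLY}. Kang-Lim-Yun \cite[Theorem 2.1]{KLY} then identified the singular term itself. They showed that
\begin{equation}\label{decomp}
u = ah + b,
\end{equation}
where $h$ is the potential of two opposite point charges, $a$ is an explicit number, and $\nabla b$ is bounded on bounded sets uniformly in $\ep$. Ammari {\it et al} \cite{ACKLY} extended \eqref{decomp} to strictly convex inclusions, bounding the remainder by the argument of \cite{KLY}. Lim-Yu \cite{LYu} obtained an analogue for disks of finite conductivity by estimating series in bipolar coordinates. See \cite{KY} for a survey. More recently, new proofs have been given of gradient bounds for finite conductivities \cite{LW} and for insulators \cite{Ma}; these concern estimates other than \eqref{decomp}.

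Our aim is to simplify the proof of \eqref{decomp}. The shortest earlier proof we know is the original one. There one subtracts from $u$ the multiple of $h$ which equalizes the potentials of the disks, and bounds the difference in the supremum norm. Its gradient is then controlled by means of six auxiliary Dirichlet problems, Hopf's lemma and elliptic estimates. Finally the coefficient of $h$ is changed to $a$. The argument also uses three results quoted from other papers: a formula for the potential difference, an expansion of the positions of the charges, and an estimate of $\nabla h$.

We work with the coefficient $a$ from the start. The main observation is that a bounded continuous function $w$ which is harmonic off the two circles inherits a gradient bound outside the disks from its Lipschitz constant on their union. This follows by comparing $w - w\circ R_j$ with a logarithm, where $R_j$ is the reflection in $\p B_j$. It then remains to check that the constant values of $b$ on the two circles differ by $O(\ep)$. No supremum estimate, auxiliary problem, expansion of the positions of the charges or estimate of $\nabla h$ is needed. We do use the formula for the potential difference, and we prove it in a few lines. Only textbook facts about harmonic functions are assumed.

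Several ingredients come from earlier work. The function $h$ and the formula \eqref{potdiff} for the potential difference are due to Yun \cite{Y} and Lim-Yun \cite{LY}, and our derivation is a condensed form of their reciprocity argument. The idea of a barrier which takes account of only one inclusion is from \cite{BLY}, and radial barriers are used for this purpose in \cite{LY}. Subtracting a reflection is the first step of the classical method of images, which is iterated indefinitely in \cite{CG, AKL, AKLLL}. What we add is to stop after one reflection, to control the error by the Lipschitz constant on the disks, and to let this same constant absorb the remaining potential difference.

Section 2 contains the whole proof. The other two sections are supplements: section 3 makes the constant independent of the radii, and section 4 deals with bounded domains and insulators.

\section{Free space problem}

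Let $B_j = B(\Bc_j, r_j)$, $j=1,2$, be open disks at a distance $\ep>0$, and put
$$
E := \overline{B}_1 \cup \overline{B}_2, \qquad D := \RR^2 \setminus E.
$$
Given a harmonic function $H$ in $\RR^2$, let $u$ be the solution to
\begin{equation}\label{main}
\begin{cases}
\Delta u = 0 & \mbox{in } D, \\
u = \lambda_j \ (\mbox{constant}) & \mbox{on } \p B_j, \ j=1,2, \\
\int_{\p B_j} \p_\nu u \, ds = 0, & j=1,2, \\
u(\Bx) - H(\Bx) = O(|\Bx|^{-1}) & \mbox{as } |\Bx| \to \infty.
\end{cases}
\end{equation}
The normal $\nu$ points into $D$, and derivatives on $\p D$ are limits from $D$. Being constant on each circle, $u$ is smooth up to $\p D$ by the Schwarz reflection principle.

The reflection in $\p B_j$ is
$$
R_j(\Bx) := \Bc_j + \frac{r_j^2 (\Bx - \Bc_j)}{|\Bx - \Bc_j|^2}.
$$
It fixes $\p B_j$ pointwise and preserves harmonicity. It maps $\RR^2 \setminus B_j$ into $\overline{B}_j$, with a derivative of norm at most $1$. Let $\Bp_1$ be the fixed point of $R_1R_2$ in $B_1$, let $\Bp_2$ be that of $R_2R_1$ in $B_2$, and set
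$$
h(\Bx) := \frac{1}{2\pi} \bigl( \log|\Bx - \Bp_1| - \log|\Bx - \Bp_2| \bigr).
$$
We write $\Bn := (\Bp_2 - \Bp_1)/|\Bp_2 - \Bp_1|$, and $\Bp$ for the midpoint of the shortest segment joining the circles. Finally, $K$ denotes the convex hull of $E$, and
$$
r := \min(r_1, r_2), \qquad \ell := \operatorname{diam} E = 2r_1 + 2r_2 + \ep, \qquad L := \max_K |\nabla H|.
$$

Here is Theorem 2.1 of \cite{KLY}, with an explicit bound added.

\begin{thm}\label{thm:main}
Let $u$ be the solution to \eqref{main}, and write $u = ah + b$ with
\begin{equation}\label{defa}
a = \frac{4\pi r_1 r_2}{r_1 + r_2} (\Bn \cdot \nabla H)(\Bp).
\end{equation}
Then, for every $\ep>0$,
\begin{equation}\label{explicit}
|\nabla (b - H)| \le 8 (\ell/r)^2 L \quad \mbox{in } \overline{D}.
\end{equation}
In particular, if $\Om$ is a bounded set containing $\overline{B}_1$ and $\overline{B}_2$, then
\begin{equation}\label{bounded}
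\| \nabla b \|_{L^\infty(\Om \setminus (B_1 \cup B_2))} \le C
\end{equation}
with $C$ independent of $\ep$.
\end{thm}

Thus we have in $\Om \setminus (B_1 \cup B_2)$
$$
\nabla u(\Bx) = \frac{2 r_1 r_2}{r_1 + r_2} (\Bn \cdot \nabla H)(\Bp) \left( \frac{\Bx - \Bp_1}{|\Bx - \Bp_1|^2} - \frac{\Bx - \Bp_2}{|\Bx - \Bp_2|^2} \right) + O(1).
$$
Note that \eqref{bounded} follows from \eqref{explicit} because $\ell \le \operatorname{diam} \Om$, and $\nabla H$ is bounded on the convex hull of $\Om$, which contains $K$.

The proof rests on the following proposition, which requires no lower bound on the width of the gap.

\begin{prop}\label{prop:lip}
Let $w$ be bounded and continuous in $\RR^2$. Suppose that in each of $B_1$, $B_2$ and $D$ it is harmonic and $\mathcal{C}^1$ up to the boundary. If $M>0$ and
$$
|w(\Bx) - w(\By)| \le M |\Bx - \By| \quad \mbox{for all } \Bx, \By \in E,
$$
then $|\nabla w| \le (1 + 2\ell/r) M$ in $\overline{D}$.
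\end{prop}

\pf
Fix $j$ and let $\rho = |\Bx - \Bc_j|$. Since $1 - t \le -\log t$, we have
\begin{equation}\label{move}
|\Bx - R_j(\Bx)| = \rho \Bigl( 1 - \frac{r_j^2}{\rho^2} \Bigr) \le 2\rho \log \frac{\rho}{r_j} \quad \mbox{for } \rho \ge r_j.
\end{equation}
The function $v := w - w \circ R_j$ is bounded and harmonic in $D$. If $\Bx \in \p D$, then both $\Bx$ and $R_j(\Bx)$ belong to $E$, and $\rho \le \ell$. Hence
\begin{equation}\label{barrier}
|v(\Bx)| \le 2 \ell M \log \frac{\rho}{r_j}
\end{equation}
on $\p D$. The right-hand side is harmonic in $D$ and tends to infinity with $|\Bx|$, so \eqref{barrier} holds in all of $D$ by the maximum principle. Both sides vanish on $\p B_j$, and therefore $|\nabla v| \le 2\ell M / r_j$ there. Since $|\nabla (w \circ R_j)| \le M$, the asserted bound holds on $\p B_j$, for $j=1,2$. As $w$ is bounded and harmonic in $D$, its gradient tends to $0$ at infinity. The maximum principle for the directional derivatives of $w$ now gives the bound in $D$.
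\qed

\medskip \noindent {\sl Proof of Theorem \ref{thm:main}}. ~
We may assume $L>0$, since otherwise $u = H$ is constant and $a=0$.

\smallskip
{\it Step 1: the values of $h$ on the circles.} Define $q>0$ by
$$
\sqrt{r_1^2 + q^2} + \sqrt{r_2^2 + q^2} = r_1 + r_2 + \ep .
$$
As is customary for bipolar coordinates, choose the axes so that $\Bc_j = (c_j, 0)$ with $c_j = (-1)^j (r_j^2 + q^2)^{1/2}$. Then $|c_j| \le r_j + \ep$ for both $j$, so
\begin{equation}\label{q}
q^2 \le \ep (2r + \ep) \le \ep \ell .
\end{equation}
Since $(c_j - q)(c_j + q) = r_j^2$, each $R_j$ interchanges the points $(\pm q, 0)$. These are therefore the two fixed points of the M\"obius maps $R_1R_2$ and $R_2R_1$. Thus $\Bp_j = ((-1)^j q, 0)$, $\Bn = (1,0)$, and $\Bp \in [\Bp_1, \Bp_2] \subset [\Bc_1, \Bc_2]$. On $\p B_j$ we have $|\Bx|^2 + q^2 = 2 c_j x_1$, so that $|\Bx \pm (q,0)|^2 = 2x_1 (c_j \pm q)$ and
\begin{equation}\label{hvalue}
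2\pi h|_{\p B_j} = \frac12 \log \frac{c_j + q}{c_j - q} = (-1)^j s_j, \qquad s_j := \log \frac{|c_j| + q}{r_j} = \arsinh \frac{q}{r_j}.
\end{equation}

{\it Step 2: the values of $u$ on the circles.} Extend $u$ by $\lambda_j$ to $B_j$. Then
\begin{equation}\label{layer}
(u - H)(\Bx) = \frac{1}{2\pi} \int_{\p D} \log |\Bx - \By| \, \p_\nu u(\By) \, ds(\By), \quad \Bx \in \RR^2.
\end{equation}
Indeed, the two sides have the same distributional Laplacian, and both vanish at infinity since the total flux is zero. Subtracting \eqref{layer} at $\Bp_2$ from \eqref{layer} at $\Bp_1$, we get $\int_{\p D} h \, \p_\nu u \, ds$ on the right. This is zero, because on each circle $h$ is constant and $u$ has no flux. So
\begin{equation}\label{potdiff}
\lambda_2 - \lambda_1 = H(\Bp_2) - H(\Bp_1).
\end{equation}

{\it Step 3: the values of $b$ differ by $O(\ep)$.} By \eqref{hvalue} and \eqref{potdiff}, $b$ has a constant value $\beta_j$ on $\p B_j$, and
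\begin{equation}\label{beta}
\beta_2 - \beta_1 = H(\Bp_2) - H(\Bp_1) - \frac{a}{2\pi} (s_1 + s_2).
\end{equation}
The definition \eqref{defa} says precisely that
\begin{equation}\label{cancel}
\frac{a}{2\pi} \Bigl( \frac{q}{r_1} + \frac{q}{r_2} \Bigr) = 2q \, \p_1 H(\Bp),
\end{equation}
so the terms of first order in $q$ cancel:
$$
\beta_2 - \beta_1 = \int_{-q}^{q} \bigl( \p_1 H(t,0) - \p_1 H(\Bp) \bigr) \, dt + \frac{a}{2\pi} \sum_{j=1}^2 \Bigl( \frac{q}{r_j} - \arsinh \frac{q}{r_j} \Bigr).
$$
Every disk of radius $r$ centered on $[\Bc_1, \Bc_2]$ lies in $K$. Cauchy's estimate for the holomorphic function $\p_1 H - i \p_2 H$ thus gives $|\p_1^2 H| \le L/r$ on this segment, and the integral is at most $2Lq^2/r$ in absolute value. By $0 \le t - \arsinh t \le t^2/2$ for $t \ge 0$ and \eqref{cancel}, the other term is at most $\frac{q}{2r} \cdot 2qL$ in absolute value. With \eqref{q} we obtain
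\begin{equation}\label{gap}
|\beta_2 - \beta_1| \le \frac{3Lq^2}{r} \le \frac{3L\ell}{r} \, \ep .
\end{equation}

To conclude, extend $b$ by $\beta_j$ to $B_j$ and let $w = b - H$. This function is bounded, since $u-H$ and $h$ vanish at infinity. Points of different disks are at least $\ep$ apart, so by \eqref{gap} Proposition \ref{prop:lip} applies with $M = (1 + 3\ell/r) L$. As $\ell/r \ge 4$, we have $(1 + 2\ell/r)(1 + 3\ell/r) \le 8 (\ell/r)^2$, and \eqref{explicit} follows.
\qed

\section{Dependence on the radii}

The factor $(\ell/r)^2$ in \eqref{explicit} is large when one disk is much smaller than the other, or than the gap. A second reflection removes it.

\begin{thm}\label{thm:uniform}
In the setting of Theorem \ref{thm:main}, for all $r_1, r_2, \ep > 0$,
$$
|\nabla (b - H)| \le 47 L \quad \mbox{in } \overline{D}.
$$
\end{thm}

\pf
Again let $L>0$. We first note that
\begin{equation}\label{gap2}
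|\beta_2 - \beta_1| \le 9 L \ep .
\end{equation}
If $\ep \le r$, then $q^2 \le 3r\ep$ by \eqref{q}, and we use \eqref{gap}. If $\ep > r$, then $q \le 2\ep$, while \eqref{beta}, \eqref{cancel} and $0 \le s_j \le q/r_j$ give $|\beta_2 - \beta_1| \le 4Lq$.

Interchanging the disks does not change $ah$. By the maximum principle it is therefore enough to estimate $\nabla (b-H)$ on $\p B_1$. The function $G := H - H \circ R_2$ is harmonic outside $\overline{B}_2$, vanishes on $\p B_2$, and satisfies $|\nabla G| \le 2L$ in $K \setminus B_2$. Put
\begin{equation}\label{v2}
v := b - \beta_1 - G + G \circ R_1 = (b - H) - \beta_1 + H \circ R_2 + G \circ R_1 .
\end{equation}
Then $v$ is bounded and harmonic in $D$, and $v = 0$ on $\p B_1$. We claim that, with $\rho = |\Bx - \Bc_1|$,
\begin{equation}\label{barrier2}
|v(\Bx)| \le 44 L r_1 \log \frac{\rho}{r_1} \quad \mbox{for } \Bx \in \p B_2 .
\end{equation}
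For such $\Bx$ we have $v(\Bx) = \beta_2 - \beta_1 + G(\By)$, where $\By = R_1(\Bx) \in B_1$.

Suppose that $\rho \le 2r_1$. We have $\ep \le |\Bx - \By|$ and $|G(\By)| \le 2L \dist(\By, B_2) \le 2L|\Bx - \By|$. So $|v(\Bx)| \le 11 L |\Bx - \By|$ by \eqref{gap2}, and \eqref{move} gives \eqref{barrier2}.

Suppose that $\rho > 2r_1$. Since $G(\Bp_1) = H(\Bp_1) - H(\Bp_2)$, \eqref{beta} shows that
$$
v(\Bx) = G(\By) - G(\Bp_1) - \frac{a}{2\pi}(s_1 + s_2).
$$
Here $|G(\By) - G(\Bp_1)| \le 4Lr_1$, as both points lie in $B_1$. Using in turn $|a| \le 4\pi r L$, the concavity of $\arsinh$ on $[0,\infty)$, and $q \le |c_1| \le r_1 + \ep \le \rho$, we find
$$
\frac{|a|}{2\pi}(s_1 + s_2) \le 4Lr \arsinh \frac{q}{r} \le 4Lr_1 \arsinh \frac{q}{r_1} \le 4Lr_1 \log \frac{2\rho}{r_1}.
$$
Hence $|v(\Bx)| \le 4Lr_1 \bigl( 1 + \log (2\rho/r_1) \bigr) \le 16 L r_1 \log (\rho/r_1)$, and the claim is proved.

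As in Proposition \ref{prop:lip}, the inequality in \eqref{barrier2} extends to $D$ and yields $|\nabla v| \le 44L$ on $\p B_1$. By \eqref{v2}, $|\nabla (b - H)| \le 44L + L + 2L$ there.
\qed

\section{Boundary value problem and the insulated case}

In \cite{KLY} two further problems are reduced to \eqref{main}, by layer potentials and by harmonic conjugation. We record what these reductions give when combined with the proofs above.

Let $\Om$ be a bounded $\mathcal{C}^2$ domain containing $E$, and suppose that $\ep \le \delta \le \dist(E, \p\Om)$ for a fixed $\delta$. Let $u \in H^1(\Om)$ be harmonic in $\Om \setminus E$ and constant on each disk, with no flux through either circle. On $\p\Om$, let $u$ have mean zero and outward normal derivative $g \in L^2(\p\Om)$. Define
$$
H := -\mathcal{S}_\Om[g] + \mathcal{D}_\Om[u|_{\p\Om}] \quad \mbox{in } \Om,
$$
where $\mathcal{S}_\Om$ and $\mathcal{D}_\Om$ are the single and double layer potentials on $\p\Om$ for the kernel $\frac{1}{2\pi}\log|\Bx - \By|$. By Green's formula, \eqref{layer} holds in $\Om$. Its right-hand side extends $u - H$ to a harmonic function in $D$ which vanishes at infinity.

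The identity $\int_\Om |\nabla u|^2 = \int_{\p\Om} gu \, ds$ and the trace and Poincar\'e inequalities in $\Om$ give $\|u\|_{L^2(\p\Om)} \le C \|g\|_{L^2(\p\Om)}$. Hence, on the set $\{ \Bx \in \Om : \dist(\Bx, \p\Om) \ge \delta/2 \}$, the Lipschitz constant and the first two derivatives of $H$ are bounded by $C\|g\|_{L^2(\p\Om)}$. This set contains $E \cup [\Bc_1, \Bc_2]$, and the proof of Theorem \ref{thm:main} needs no other bounds on $H$. Therefore
$$
|\nabla (u - ah - H)| \le C \|g\|_{L^2(\p\Om)} \quad \mbox{in } \Om \setminus E,
$$
with $C$ independent of $\ep$. The Runge approximation used in \cite{KLY} is not required. In particular $\nabla(u - ah)$ is uniformly bounded away from $\p\Om$; a bound up to $\p\Om$ requires more regularity of $g$.

For insulators, let $u$ be harmonic in $D$, with $\p_\nu u = 0$ on $\p D$ and $u - H = O(|\Bx|^{-1})$, where $H$ is harmonic in $\RR^2$. Write $\Bx^\perp = (-x_2, x_1)$. Since $u$ has no flux through either circle, there are single-valued harmonic functions $\tilde u$ and $\widetilde H$ with $\nabla u = (\nabla \tilde u)^\perp$ and $\nabla H = (\nabla \widetilde H)^\perp$. The function $\tilde u$ is constant on each circle because $\p_\nu u = 0$, and it has no flux because $u$ is single-valued. Moreover, the Laurent expansion at infinity shows that $\tilde u - \widetilde H = O(|\Bx|^{-1})$ after adding a constant. So $\tilde u$ solves \eqref{main} for $\widetilde H$, and Theorem \ref{thm:uniform} gives
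$$
\Bigl| \nabla u - \nabla H - \frac{4\pi r_1 r_2}{r_1 + r_2} (\Bn^\perp \cdot \nabla H)(\Bp) \, (\nabla h)^\perp \Bigr| \le 47 L \quad \mbox{in } D.
$$

\end{document}
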